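\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\Gh}{\mathfrak h}
\newcommand{\Gw}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bc}{\mathbf c}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\heading}[1]{\par\vskip 1cm\centerline{\bf #1}\nopagebreak\vskip .4cm}
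\newcommand{\para}[1]{\par\vskip .3cm\noindent{\bf #1}\ }
\newenvironment{statement}[1]{\par\vskip .2cm\noindent{\bf #1}\ \itshape}{\par\vskip .2cm}
\newcommand{\pf}{\noindent{\sl Proof:}\ }
\newcommand{\refitem}[1]{\par\vskip .1cm\noindent[#1]\ }

\begin{document}

\title{Integrality in the Riemann-Roch theorem for real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\heading{Introduction}

\para{(0.1)} Let $q:\Sigma\to B$ be a $C^\infty$ fibration with closed, connected, oriented fibers of dimension $d\geq 1$, and let $E$ be a complex vector bundle on $\Sigma$. We call these data a {\em family}. The structure group of a family with fiber $(\Sigma_0,E_0)$ is the Atiyah group $G$ of orientation preserving automorphisms of this pair.

Bressler, Kapranov, Tsygan and Vasserot [BKTV] used the cyclic homology of differential operators to define a class $\gamma\in H^{d+1}(\Gg)$, where $\Gg$ is the Lie algebra of $G$. Their Real Riemann-Roch theorem computes its transgression $C_1(q_*E)$:
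$$C_1(q_*E)=\int_{\Sigma/B}\bigl[\ch(E)\Td(\cT_{\Sigma/B})\bigr]_{2d+2}\ \in\ H^{d+2}(B,\bbC).\leqno(0.1.1)$$
Here $\cT_{\Sigma/B}=V\otimes\bbC$, and $V$ is the vertical tangent bundle. The class $C_1$ is meant to be that of a ``determinantal $d$-gerbe''. Accordingly, Conjecture 3.7.5 of [BKTV] predicts the following refinement of (0.1.1).

\vskip .1cm
(a) The class $\gamma$ is {\em integrable}: it is the derivative $\partial\beta$ of a smooth group cohomology class $\beta\in H^{d+1}_{sm}(G,\bbC^*)$.

(b) The class $C_1(q_*E)$ is integral. More precisely, it is the image of the characteristic class in $H^{d+2}(B,\bbZ)$ defined by $\beta$.
\vskip .1cm

\noindent The case $d=1$ was proved there. In this paper we settle the conjecture for all $d$, and we study the multiples of $\gamma$ for which it holds.

\para{(0.2)} Consider the twistor fibration $\CP^3\to S^4$ with $E=\cO(1)$, and let $h=c_1(E)$. The Euler class of $V$ is $2h$, so $\Td(\cT_{\Sigma/B})=1-h^2/3$ and
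$$\int_{S^4}C_1(q_*E)=\frac16-\frac13=-\frac16.\leqno(0.2.1)$$
Thus (b) fails for $d=2$. More is true.

\begin{statement}{(0.2.2) Theorem.}
For every $d\geq2$ there is a pair $(\Sigma_0,E_0)$ for which $\gamma$ is not integrable, and a family for which $C_1(q_*E)$ is not integral.
\end{statement}

\para{(0.3)} Denominators turn out to be the only obstruction. By (0.1.1), the periods of the classes $C_1(q_*E)$ of all families of relative dimension $d$ are rational numbers with a common denominator. One of them is $1$, see the proof of (2.2.1). So they generate a group $\frac1{N_d}\bbZ$, where $N_d$ is a positive integer.

The right hand side of (0.1.1) has a canonical lifting $\bc$ to $\bbH^{d+1}(B_\bullet G,C^{\infty*}/\bbC^*)$, see (2.3). Our refinement of the Real Riemann-Roch is as follows.

\begin{statement}{(0.3.1) Theorem.}
{\rm(1)} For every $(\Sigma_0,E_0)$ we have $\partial\bc=\gamma$.

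{\rm(2)} Let $\lambda\in N_d\bbZ$. Then $\lambda\bc$ lifts to a class $\beta\in H^{d+1}_{sm}(G,\bbC^*)$, unique up to the image of $H^{d+1}(BG,\bbC^*)$. We have $\partial\beta=\lambda\gamma$. For every family with fiber $(\Sigma_0,E_0)$, the class in $H^{d+2}(B,\bbZ)$ defined by $\beta$ maps to $\lambda C_1(q_*E)$.

{\rm(3)} For $\lambda\in\bbC$, the statements {\rm(a)} and {\rm(b)} hold for $\lambda\gamma$ and $\lambda C_1$, for all fibers of dimension $d$, if and only if $\lambda\in N_d\bbZ$.
\end{statement}

Part (1) retains the odd Chern classes of $\cT_{\Sigma/B}$, which vanish in (0.1.1). For $d=1$ they include the Virasoro term $c_1(\cT_{\Sigma/B})^2/12$.

\para{(0.4)} It remains to find $N_d$. Let $v_p$ be the $p$-adic valuation. Put $k=\lfloor d/2\rfloor$ and
$$M_d=2^{\,k+v_2((k+1)!)}\prod_{p\ \mathrm{odd\ prime}}p^{\,a_p},\qquad
a_p=\Bigl\lfloor\frac{d+1}{p-1}\Bigr\rfloor-
\begin{cases}1,&p=d+2\ \text{ or }\ p=d=3,\\ 0,&\text{otherwise.}\end{cases}$$
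Call a family {\em almost complex} if $V$ is a complex vector bundle, or the sum of a complex vector bundle and a trivial real line bundle.

\begin{statement}{(0.4.1) Theorem.}
Let $s$ be the sum of the binary digits of $k+1$.

{\rm(1)} For all $d$ we have $N_d=2^{e_d}M_d$, where $e_d$ is an integer with $0\leq e_d\leq (s-(-1)^d)/2$. In particular $2^{e_d}\leq\sqrt{d+3}$.

{\rm(2)} If $d=2^a-1$ or $d=2^a+2^b-2$ with $a,b\geq1$, then $N_d=M_d$.

{\rm(3)} For all $d$, the periods of $C_1$ on almost complex families generate exactly $\frac1{M_d}\bbZ$.
\end{statement}

For example,
$$N_1=1,\quad N_2=N_3=12,\quad N_4=360,\quad N_6=60480,\quad N_7=907200.$$
So the optimal multiple is determined in every dimension after inverting $2$, and completely in infinitely many dimensions. We do not know whether $e_d=0$ always. The first case left open is $N_5\in\{1080,2160\}$.

\para{(0.5)} The closest earlier work is that of Osipov [O], for $d=1$ and $E$ of rank one. He proves a Riemann-Roch formula for the twelfth power of the determinantal extension of the analytic Atiyah group, and deduces an identity in $H^3(B,\bbZ)$. That identity also controls torsion, which we do not study. For $d=2$, determinantal $3$-cocycles were constructed by Frenkel and Zhu [FZ] for double loop groups, and by Kaad, Nest and Wolfson [KNW] for gauge groups of the torus. Gui and Williams [GW] prove a Riemann-Roch theorem at the Lie algebra level for the punctured formal $d$-disk. Theorem 0.4.1 is of the same kind as the divisibility theorem of Galatius, Madsen and Tillmann [GMT] for the Miller-Morita-Mumford classes of surface bundles.

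\para{(0.6)} The proof of Theorem 0.3.1 combines two known techniques. One is the construction of group cocycles by integrating characteristic forms, due to Bott [Bo] for diffeomorphism groups; see also Dupont [Du] and, for gauge groups, Brylinski [Bry]. The other is the local Riemann-Roch theorem of Feigin and Tsygan [FT]. In particular, our $\beta$ is obtained cohomologically and not from determinants of operators.

In Theorem 0.4.1 the upper bounds come from the signature operator. The lower bounds come from explicit projective bundles, on which we reduce the Todd class modulo $p$ in the manner of Atiyah and Hirzebruch [AH2]. We adjust the fiber dimension by moving circles from the base to the fiber. A related device appears in Ebert [Eb].

\heading{1. Background on the Atiyah group and on formal geometry.}

\para{(1.1) Conventions.} References to [BKTV] follow the numbering of the arXiv version. Chern classes are normalized to be integral, and $\gamma$ is normalized so that (0.1.1) holds as written. A class is {\em integral} if it comes from integral cohomology or, equivalently, if its periods are integers. In \S\S1--3 the signs $\pm$ depend only on $d$.

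Fix $(\Sigma_0,E_0)$, with $E_0$ of rank $r$. We regard $G$ as a Fr\'echet Lie group. Cochains on $\Gg$ are continuous and $\bbC$-valued, and we identify them with left invariant forms on $G$. The simplicial classifying space has $B_mG=G\backslash G^{m+1}$, with the image of the diagonal as base point. Its realization is $BG$. By definition,
$$H^m_{sm}(G,\bbC^*)=\bbH^m(B_\bullet G,C^{\infty*}).$$
Put $\cQ=C^\infty/\bbC$, and identify it with $C^{\infty*}/\bbC^*$ by $f\mapsto e^{2\pi if}$. The sequences $\bbZ\to C^\infty\to C^{\infty*}$ and $\bbC\to C^\infty\to\cQ$ give compatible coboundary maps
$$\delta:H^m_{sm}(G,\bbC^*)\to H^{m+1}(BG,\bbZ),\qquad \delta:\bbH^m(B_\bullet G,\cQ)\to H^{m+1}(BG,\bbC).$$
The integral characteristic class defined by $\beta$ is the pullback of $\delta\beta$ to $B$.

\para{(1.2) The derivative.} Let $F(x_0,\dots,x_m)$ be a smooth function near the diagonal of $M^{m+1}$, where $M$ is a manifold. Define an $m$-form on $M$ by
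$$\partial F(\xi_1,\dots,\xi_m)=\sum_{w\in S_m}\sgn(w)\,\xi^{(1)}_{w(1)}\cdots\xi^{(m)}_{w(m)}F,$$
where $\xi^{(i)}$ differentiates in the variable $x_i$. This is the standard morphism from the smooth Alexander-Spanier resolution of $\bbC_M$ to the de Rham resolution.

A class in $\bbH^m(B_\bullet G,\cQ)$ gives, on passing to stalks at the base points, a $G$-invariant cocycle $F$ near the diagonal of $G^{m+1}$, defined modulo constants and coboundaries. The {\em derivative} of the class is $[\partial F]\in H^m(\Gg)$. Composing with $C^{\infty*}\to\cQ$, we get the map $\partial$ of [BKTV, (3.7.1)]. Its overall sign in each degree is a convention, which we fix in (2.4).

\para{(1.3) Bott's vanishing theorem.} Let $\Phi\to\Sigma_0$ be the principal $GL_d(\bbR)\times GL_r(\bbC)$-bundle of frames in $T\Sigma_0$ and $E_0$. The group $G$ acts on $\Phi$ on the left. Let $P$ be the invariant polynomial of degree $d+1$ on $\Gh=\gl_d(\bbC)\oplus\gl_r(\bbC)$ that defines $[\ch\cdot\Td]_{2d+2}$.

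For a connection $A$ we write $P(A)$ for its Chern-Weil form. For two connections we have the Chern-Simons form
$$\CS(A_1,A_0)=(d+1)\int_0^1P(A_1-A_0,R_t,\dots,R_t)\,dt,$$
where $R_t$ is the curvature of $tA_1+(1-t)A_0$. Its differential is $P(A_1)-P(A_0)$, and $\CS(A_2,A_0)=\CS(A_2,A_1)+\CS(A_1,A_0)$ modulo exact forms.

Let $\rho:Y\to\Sigma_0$ be a submersion. A connection on $\rho^*\Phi$ is {\em adapted} if it is the tautological trivial connection along the fibers of $\rho$. For adapted $A_0,A_1$ we have
$$P(A_0)=0,\qquad\CS(A_1,A_0)=0.\leqno(1.3.1)$$
Indeed, the entries of $A_1-A_0$ and of $R_t$ lie in the ideal generated by $\rho^*\Omega^1_{\Sigma_0}$, and the $(d+1)$st power of this ideal is zero.

\para{(1.4) The formal Atiyah algebra.} Let $\Gw$ be the semidirect product of the Lie algebra of formal vector fields in $d$ variables and $\gl_r(\bbC[[x_1,\dots,x_d]])$. It embeds in $\gl(\widehat W_d)$, where $\widehat W_d$ is the ring of differential operators with formal power series coefficients. Linear vector fields and constant matrices form a subalgebra. We identify it with $\Gh$ through its action on the tangent space and on the fiber at the origin. Let $\pr:\Gw\to\Gh$ be the projection along the other homogeneous components. Regarding $\pr$ as a connection with coefficients in $C^\bullet(\Gw)$, we get a cocycle $\CS(\pr,0)\in C^{2d+1}(\Gw)$. We use two known results.

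\begin{statement}{(1.4.1) Theorem.}
We have $H^i(\Gw)=0$ for $0<i\leq2d$.
\end{statement}

This is due to Gelfand and Fuks [F] for $r=0$; for general $r$ see Khoroshkin [Kh]. In fact $H^\bullet(\Gw)$ is the cohomology of the acyclic Weil algebra of $\Gh$ modulo the ideal generated by $S^{d+1}\Gh^*$, and this ideal begins in degree $2d+2$.

\begin{statement}{(1.4.2) Theorem.}
The space $H^{2d+1}(\gl(\widehat W_d))$ is one-dimensional. A generator $c$ restricts on $\Gw$ to $\alpha\,[\CS(\pr,0)]$, where $\alpha\neq0$ does not depend on $r$.
\end{statement}

This is the local Riemann-Roch theorem of Feigin and Tsygan [FT]; see also [BNT]. It is the input to [BKTV, (4.3), (4.4)], where it appears as a formula for the transgression of $c$.

\para{(1.5) Local cochains.} For $j\geq1$, let $\cC^{i,j}$ be the sheaf of $j$-cochains on the Atiyah algebra of $E_0$ which take values in $\Omega^i_{\Sigma_0}$ and are differential operators in each argument. Its global sections give left invariant forms on $G\times\Sigma_0$. The de Rham and Lie differentials make $\cC^{\bullet,\bullet}$ a double complex. The Lie differential is $C^\infty_{\Sigma_0}$-linear, and a choice of local coordinates and of a frame gives
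$$\cC^{i,\bullet}=\Omega^i_{\Sigma_0}\otimes C^{\geq1}(\Gw).\leqno(1.5.1)$$
Thus a total cocycle of degree $2d+1$ has at each point a {\em value} in $H^{2d+1}(\Gw)$, given by its component in $\cC^{0,2d+1}$. Its integral over $\Sigma_0$ is a $(d+1)$-cocycle on $\Gg$.

In this language, the construction of [BKTV, (2.4.5), (4.2.6)--(4.2.9)] reads
$$\gamma=\Bigl[\int_{\Sigma_0}\tilde\gamma\Bigr],\quad\text{where $\tilde\gamma$ is a total cocycle with value $c|_\Gw$ at every point.}\leqno(1.5.2)$$
To make the translation, recall that the cyclic cohomology of $\widehat W_d$ vanishes below degree $2d$, and that its generator in degree $2d$ is independent of coordinates. The generator therefore extends, component by component, to a local cyclic cocycle with values in $\Omega^\bullet_{\Sigma_0}$ (compare the explicit formulas in [Wi]). This cocycle represents the morphism $\nu_\cD$ of [BKTV], since such a morphism is determined by its effect on the lowest homology sheaf. Antisymmetrizing it gives $\tilde\gamma$.

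\heading{2. Riemann-Roch on the Atiyah group.}

\para{(2.1) The Chern-Simons cocycle.} Fix a connection $A$ on $\Phi$ whose tangential part is torsion free. For $X\in\Gg$, let $\mu(X)$ be the value of $A$ on the vector field defined by $X$ on $\Phi$. It is a section of the adjoint bundle, and depends on $X$ through a differential operator.

Let $u:M\to G$ be smooth, and put $\theta=u^{-1}du$. The action map $\tilde\rho(m,\varphi)=u(m)\varphi$ identifies $M\times\Phi$ with $\rho^*\Phi$, where $\rho(m,x)=u(m)x$. The fibers of $\tilde\rho$ have tangent vectors $(\xi,-\theta(\xi))$, so the connection
$$A^\theta=A+\mu(\theta)$$
on $M\times\Phi$ is adapted to $\rho$. We have $P(A^\theta)=0$ by (1.3.1), and $P(A)=0$ for reasons of dimension. Hence $\CS(A^\theta,A)$ is closed. It is the pullback under $u$ of a total cocycle $\tilde\gamma_P$ of degree $2d+1$ in $\cC^{\bullet,\bullet}$. Put
$$\gamma_P=\int_{\Sigma_0}\tilde\gamma_P\ \in\ C^{d+1}(\Gg).$$

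\begin{statement}{(2.1.1) Lemma.}
Let $B$ be a closed oriented $(d+2)$-manifold and $M\subset B$ a closed oriented hypersurface. Let $(\Sigma,E)$ be obtained from the trivial family by cutting along $M$ and regluing by $u:M\to G$. Then
$$\int_Mu^*\gamma_P=\pm\int_\Sigma\ch(E)\Td(\cT_{\Sigma/B}).$$
\end{statement}

\pf Use the connection $A$ outside a collar of $M$, and interpolate between $A$ and $\tilde\rho^*A$ in the collar. Since $P(A)=0$, the integral over $\Sigma$ equals $\pm\int_{M\times\Sigma_0}\CS(\tilde\rho^*A,A)$. Both $\tilde\rho^*A$ and $A^\theta$ are adapted, so $\CS(\tilde\rho^*A,A^\theta)=0$. We can therefore replace $\tilde\rho^*A$ by $A^\theta$ in the integral. \qed

\para{(2.2) The Lie algebra statement.}

\begin{statement}{(2.2.1) Proposition.}
We have $\gamma=\pm[\gamma_P]$ in $H^{d+1}(\Gg)$.
\end{statement}

\pf Given $x\in\Sigma_0$, choose coordinates and a frame in which the coefficients of $A$ vanish at $x$. Then $\mu(X)(x)$ is the image under $\pr$ of the Taylor series of $X$. So the value of $\tilde\gamma_P$ at $x$ is $[\CS(\pr,0)]$. By (1.4.2) and (1.5.2), the cocycle $\tilde\gamma-\alpha\tilde\gamma_P$ has value zero everywhere.

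By (1.5.1), the cohomology sheaves of $\cC^{i,\bullet}$ are locally $\Omega^i\otimes H^j(\Gw)$. All the sheaves involved are fine. We can thus remove the $(0,2d+1)$-component of $\tilde\gamma-\alpha\tilde\gamma_P$ by subtracting a total coboundary. By (1.4.1), we can then remove in turn the components of bidegrees $(1,2d),\dots,(d,d+1)$. Hence $\gamma=\alpha[\gamma_P]$, where $\alpha$ depends only on $d$.

To find $\alpha$, take $\Sigma=S^{d+2}\times S^d\to S^{d+2}$. Let $E$ be the pullback, under a map of degree one, of a bundle on $S^{2d+2}$ with $\int\ch=1$. By (0.1.1), the period of $C_1$ is $1$. Let $u:S^{d+1}\to G$ be the clutching function. Since $C_1$ is the transgression of $\gamma$, we have $\int u^*\gamma=\pm1$. By (2.1.1), also $\int u^*\gamma_P=\pm1$. So $\alpha=\pm1$. \qed

\para{(2.3) The class $\bc$.} We use simplicial forms [Du], i.e., systems of forms on the $\Delta^m\times B_mG$ compatible with the face maps. Integration over the simplices is a morphism $I$ from their complex to the total complex of $\Omega^\bullet(B_\bullet G)$. We call the submanifolds $\Delta^m\times\{b\}$ {\em slices}.

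The universal family over $B_mG$ has frame bundle $G\backslash(G^{m+1}\times\Phi)$. Let $A_i$ be the pullback of $A$ under $(g_0,\dots,g_m,\varphi)\mapsto g_i^{-1}\varphi$. Let $t_i$ be the barycentric coordinates on $\Delta^m$, and put
$$\bA=\sum_it_iA_i,\qquad\omega=\int_{\Sigma_0}P(\bA).$$
Then $\omega$ is a closed simplicial $(d+2)$-form, and it represents the right hand side of (0.1.1) for the universal family.

Over a slice, the family is $\Delta^m\times\Sigma_0$ and $\bA$ is adapted to the second projection. By (1.3.1), $\omega$ vanishes on slices. So $I\omega$ is a cocycle in the total complex of $\Omega^{\geq1}(B_\bullet G)$. As $\Omega^1\to\Omega^2\to\cdots$ is a resolution of $\cQ$, we obtain a class
$$\bc\in\bbH^{d+1}(B_\bullet G,\cQ)\quad\text{with}\quad\delta\bc=[\omega].\leqno(2.3.1)$$
It does not depend on $A$. Indeed, the Chern-Simons form comparing two choices of $\bA$ also vanishes over slices, by (1.3.1).

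\para{(2.4) Proof of Theorem 0.3.1(1).} We first choose smooth maps $\sigma_m(t;g_0,\dots,g_m)\in G$, defined for $t\in\Delta^m$ and $(g_i)$ near the diagonal. We require them to be left equivariant and compatible with faces, and to satisfy
$$\sigma_m(t;g_0,\dots,g_m)=\sum t_ig_i+(\text{terms of order}\geq2\text{ in the }g_i)\leqno(2.4.1)$$
in a fixed chart centered at $1\in G$. They are constructed by induction, starting from $\sigma_0(g)=g$. By equivariance, we may take $g_0=1$. The difference $\sigma_m-\sum t_ig_i$ is already prescribed on the faces, and we extend it to $\Delta^m$ by a fixed linear extension operator.

The map $(t,g,\varphi)\mapsto\sigma_m(t;g)^{-1}\varphi$ trivializes the universal family over the product of $\Delta^m$ and a neighborhood of the base point. Let $A'$ be the pullback of $A$ under this map. In this trivialization put $A''=A'+\mu(\sigma_m^{-1}d_t\sigma_m)$, where $d_t$ is the differential along $\Delta^m$. Consider the germ of a simplicial $(d+1)$-form
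$$\eta=\int_{\Sigma_0}\CS(\bA,A'')+\int_{\Sigma_0}\CS(A'',A').$$
Since $P(A')=0$, we have $d\eta=\pm\omega$.

On a slice we are in the situation of (2.1), with $M=\Delta^m$ and $u=\sigma_m(\,\cdot\,;g)$. Both $\bA$ and $A''=A^\theta$ are adapted to $\rho$. So the first summand of $\eta$ vanishes on the slice, and the second restricts to $u^*\gamma_P$. The component of $I\eta$ of form degree zero is therefore
$$F(g_0,\dots,g_{d+1})=\int_{\Delta^{d+1}}\sigma_{d+1}(\,\cdot\,;g)^*\gamma_P.$$
The other components lie in $\Omega^{\geq1}$. Hence the germ of $I\omega$ is cohomologous to $\pm dF$ in the total complex of $\Omega^{\geq1}$. In other words, the germ of $\bc$ is represented by $\pm F$. By (2.4.1),
$$F(1,g_1,\dots,g_{d+1})=\frac{\gamma_P(g_1,\dots,g_{d+1})}{(d+1)!}+(\text{terms of order}\geq d+2).$$
Thus $\partial F=\gamma_P$, and $\partial\bc=\pm\gamma$ by (2.2.1). The sign depends only on $d$, and we fix the convention in (1.2) so that it is $+$. \qed

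\heading{3. Integrability and its obstructions.}

\para{(3.1) Proof of Theorem 0.3.1(2), (3).} We have the exact sequence
$$H^{d+1}(BG,\bbC^*)\to H^{d+1}_{sm}(G,\bbC^*)\to\bbH^{d+1}(B_\bullet G,\cQ)\to H^{d+2}(BG,\bbC^*).$$
The last group is $\operatorname{Hom}(H_{d+2}(BG,\bbZ),\bbC^*)$, and the last map is $\exp(2\pi i\,\delta)$. So $\lambda\bc$ lifts if and only if $\lambda[\omega]$ has integer periods.

Every homology class of $BG$ is carried by a finite complex, and a finite complex is homotopy equivalent to a manifold. A continuous principal $G$-bundle on a manifold is isomorphic to a smooth one [MW]. Therefore, by (0.1.1), every period of $[\omega]$ is a period of $C_1$ for some family, and lies in $\frac1{N_d}\bbZ$.

For $\lambda\in N_d\bbZ$ we thus get a lifting $\beta$, with the stated ambiguity. We have $\partial\beta=\lambda\,\partial\bc=\lambda\gamma$, and $\delta\beta$ maps to $\lambda[\omega]$. This proves (2), and the ``if'' part of (3). Conversely, if $\lambda C_1$ is integral for all families, then $\lambda/N_d\in\bbZ$ by the definition of $N_d$. \qed

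\para{(3.2) Periods on the group.} To disprove part (a) of the conjecture on its own, we need an obstruction that involves only $\gamma$.

\begin{statement}{(3.2.1) Lemma.}
Let $\beta\in H^m_{sm}(G,\bbC^*)$ with $m\geq1$, and let $u:M\to G$ be a smooth map from a finite-dimensional manifold. Then $u^*\partial\beta$ has integer periods.
\end{statement}

\pf The map $u$ defines a simplicial map $M^{\bullet+1}\to B_\bullet G$. The pullback of $\beta$ is zero, because the simplicial manifold $M^{\bullet+1}$ contracts onto any point of $M$.

Now restrict the sheaves $C^{\infty*}$ on $M^{\bullet+1}$ to the diagonals. We get the multiplicative Alexander-Spanier resolution of $\bbC^*_M$. The diagonals map to the base points, so the image of $\beta$ in $H^m(M,\bbC^*)$ is represented by the pullback of the germ cocycle of $\beta$.

Constant cocycles of positive degree are coboundaries. So we can write this germ as $e^{2\pi iF}$, where $F$ is an additive cocycle vanishing on the diagonal. Then $[u^*F]\in H^m(M,\bbC)$ maps to zero in $H^m(M,\bbC^*)$, and hence is integral. By (1.2), it is represented by the form $u^*\partial F$. \qed

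\para{(3.3) Proof of Theorem 0.2.2.} By (2.1.1), (2.2.1) and (3.2.1), it is enough to find a family as in (2.1.1) for which $\int_BC_1$ is not an integer. For $d=2$ we take (0.2.1), with $M$ the equator of $S^4$.

Let $d\geq3$, and put $l=\lceil d/2\rceil$. Take $\Sigma_0=S^d$ and $B=S^1\times M$, where $M=\CP^l$ for odd $d$ and $M=S^1\times\CP^l$ for even $d$. Then $B\times S^d=Y\times\CP^l$, with $Y$ of even dimension. Let $\xi\in K(Y)$ be the pullback of the Bott generator under a map of degree one to a sphere.

The class $\xi\boxtimes\cO(1)$ vanishes on $pt\times M\times S^d$. After adding a trivial bundle of large rank, it is represented by a bundle $E$ obtained by regluing along $M$ with a map $M\to C^\infty(S^d,GL_r(\bbC))\subset G$. The Todd class is $1$, so $\int_BC_1=\pm1/l!$, and $l\geq2$. \qed

\heading{4. The denominators.}

\para{(4.1) Notation.} From now on $n=d+1$ and $k=\lfloor d/2\rfloor$. Let $x_1,\dots,x_k$ be the Pontryagin roots of $V$, and let $y_i$ be the Chern roots of $E$. The degree of a polynomial is counted with all roots in degree one. We have
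$$\Td(\cT_{\Sigma/B})=\prod_{i=1}^kf(x_i),\qquad f(x)=\frac{x^2}{4\sinh^2(x/2)}=\frac{x^2e^x}{(e^x-1)^2}.$$
Put $\cL=\prod_{i=1}^kx_i\coth(x_i/2)$. Given a family and a class $\zeta\in H_{d+2}(B,\bbZ)$, we write $\langle R\rangle$ for the value of $\int_{\Sigma/B}R$ on $\zeta$. It depends only on the part of $R$ of degree $n$. It is an integer if this part is an integral polynomial in the Pontryagin and Chern classes.

\begin{statement}{(4.1.1) Lemma.}
For $\xi\in K^d(B)$, the periods of $\ch(\xi)$ on $H_{d+2}(B,\bbZ)$ lie in $\frac1{(k+1)!}\bbZ$. In particular, $(k+1)!\,\langle\ch(F)\cL\rangle\in\bbZ$ for all $F\in K(\Sigma)$.
\end{statement}

\pf For even $d$, the class $(k+1)!\ch_{k+1}$ is an integral polynomial in the Chern classes. For odd $d$ we pass to the suspension of $B$. There products vanish, so $(k+1)!\ch_{k+2}=\pm c_{k+2}$.

By the index theorem for families, $\pm\int_{\Sigma/B}\ch(F)\cL$ is the Chern character of the index, in $K^d(B)$, of the fiberwise signature operator twisted by $F$. See [AS] for even $d$ and [APS] for odd $d$. \qed

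\vskip .2cm
We also use the theorem of von Staudt: for even $i>0$, the Bernoulli number $B_i$ has $v_p(B_i)=-1$ if $p-1$ divides $i$.

\para{(4.2) Test families.} For a fibration $X\to S$ of closed oriented manifolds and $E\in K(X)$, put
$$\nu(X,E)=\int_X\ch(E)\Td(\cT_{X/S}).$$
If the fibers are connected of dimension $d$ and $\dim S=d+2$, then $\nu\in\frac1{N_d}\bbZ$. The number $\nu$ is multiplicative under products. If $S=S'\times S^1$, then $\nu$ does not change when we regard $X$ as fibered over $S'$, since this adds a trivial line to $V$. We call this operation {\em moving a circle into the fiber}.

Let $\bbT^m$ be the $m$-torus. Let $X_0$ be the identity fibration of $\bbT^2$, equipped with a line bundle of degree one. It has $\nu=1$.

Next, let $L_0,\dots,L_a$ be line bundles on $S$ with Chern classes $t_i$, where $L_0$ is trivial. Let $X=\bbP(L_0\oplus\dots\oplus L_a)$, with tautological subbundle $L$. Take $E=(L-1)^\epsilon$, where $\epsilon\in\{0,1\}$. The Chern roots of $V\oplus\bbC$ are $t_i-c_1(L)$, so the usual formula for the direct image gives
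$$\int_{X/S}\ch(E)\Td(\cT_{X/S})=\sum_{i=0}^a(e^{t_i}-1)^\epsilon\prod_{l\neq i}\frac{f(t_l-t_i)}{t_l-t_i}.\leqno(4.2.1)$$
The right hand side is a power series in the $t_i$. All the test families below are almost complex.

\para{(4.3) Odd primes.}

\begin{statement}{(4.3.1) Proposition.}
For every odd prime $p$ we have $v_p(N_d)=a_p$.
\end{statement}

Write $n=j(p-1)+j'$ with $0\leq j'<p-1$. Let $\pi$ satisfy $\pi^{p-1}=-p$, and put $\phi(x)=\sum_{i\geq0}x^{p^i}$. By Legendre's formula, $\pi^{m-1}/m!$ lies in $\bbZ_{(p)}[\pi]$, and it is a unit only if $m$ is a power of $p$. In that case it is $1$ modulo $\pi$, by Wilson's theorem. Hence the series $(e^{\pi x}-1)/\pi$ and $f(\pi x)$ have coefficients in $\bbZ_{(p)}[\pi]$, and modulo $\pi$
$$\frac{e^{\pi x}-1}{\pi}\equiv\phi(x),\qquad f(\pi x)\equiv\frac{x^2}{\phi(x)^2},\qquad x\equiv\phi(x)-\phi(x)^p.\leqno(4.3.2)$$
Moreover, $\phi$ is additive modulo $\pi$.

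\vskip .2cm
\noindent{\sl The upper bound.} By the above, $\pi^nP$ has coefficients in $\bbZ_{(p)}[\pi]$. As $P$ has rational coefficients, $p^jP$ is $p$-integral. So $v_p(N_d)\leq j$. There are two exceptional cases.

If $p=d=3$, then $P=\ch_4(E)-\frac1{12}p_1(V)\ch_2(E)+\frac r{240}p_1(V)^2$, and $3P$ is already $3$-integral.

If $p=d+2$, then $n=p-1$. Modulo $p$, both $pP$ and the part of $p\cL$ of degree $n$ are multiples of $\sum x_i^{p-1}$. For $p\cL$ the factor is $2^kpB_{p-1}/(p-1)!$, a unit. Since $k+1<p$, Lemma 4.1.1 shows that $\langle\cL\rangle$ is $p$-integral. So $p$ divides $\langle\sum x_i^{p-1}\rangle$, and $\langle P\rangle$ is $p$-integral.

\vskip .2cm
\noindent{\sl Building blocks.} In the integrand of (4.2.1), multiply all the roots by $\pi$, divide by $\pi^\epsilon$, and reduce modulo $\pi$. Put $w_i=\phi(t_i)$, so that $w_0=0$. By (4.3.2), the direct image becomes
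$$g(w)=\sum_{i=0}^aw_i^\epsilon\prod_{l\neq i}\frac{1-(w_l-w_i)^{p-1}}{w_l-w_i}.$$
This is a polynomial, since up to sign it is a divided difference of $w\mapsto w^\epsilon\prod_l(1-(w_l-w)^{p-1})$. Its degree is at most $a(p-2)+\epsilon$, and its part of this degree is
$$(-1)^a\sum_{i=0}^aw_i^\epsilon\prod_{l\neq i}(w_l-w_i)^{p-2}.\leqno(4.3.3)$$
If $\dim X=2m$, we conclude that
$$\pi^{m-\epsilon}\,\nu(X,E)\equiv\int_Sg(w)\pmod\pi.\leqno(4.3.4)$$

We use the three cases $(a,\epsilon)=(1,1),(2,0),(3,0)$. Put $b=p-2+\epsilon$. In each case the coefficient of $(w_1\cdots w_a)^b$ in (4.3.3) is a unit. This is clear for $a=1$. For $\epsilon=0$, the term $i=0$ of the sum contributes $1$ and each other term contributes $-1$. So the coefficient is $\pm(a-1)$, which is prime to $p$.

Take $S=(\bbT^{2b})^a$. Let $t_i$ be the standard symplectic class of the $i$th factor, so that $t_i^{b+1}=0$ and $\int t_i^b=b!$. As $b<p$, we have $w_i=t_i$, and (4.3.4) is a unit. This gives fibrations $X_1,X_2,X_3$ over tori, where $X_a$ has fiber $\CP^a$ and
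$$\dim X_a=2a(p-1)+2\epsilon,\qquad v_p(\nu(X_a))=-a.$$

For $p=3$ and $a=2,3$ we need a variant $X_a'$. Here $b=1$. Replace the first factor $\bbT^2$ of the base by $\CP^3$, with $t_1$ the hyperplane class. Then $w_1=t_1+t_1^3$. Since $\deg g\leq a$, only the monomial $w_1\cdots w_a$ contributes to (4.3.4), which is again a unit. Now $m=2a+2$, so $v_3(\nu(X'_a))=-a-1$.

\vskip .2cm
\noindent{\sl The lower bound.} There is nothing to prove if $j=0$ or $p=d+2$. If $j=1$ and $j'\geq1$, let $X=X_1\times X_0^{j'-1}$. If $j\geq2$, write $j$ as a sum of $2$'s and $3$'s, and let $X$ be the corresponding product of copies of $X_2$ and $X_3$, multiplied by $X_0^{j'}$.

In both cases $\dim X=2n$ and $v_p(\nu(X))=-j$, and $X$ is fibered over a torus with fibers of dimension $2j$. If $2j\leq d$, we move $d-2j$ circles into the fiber and obtain $v_p(N_d)\geq j$. The inequality $2j\leq d$ holds unless $p=3$ and $d$ is odd.

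Let $p=3$ and $d=2j-1\geq5$. Write $j-1$ as a sum of $2$'s and $3$'s, form the product of the $X_a$, and replace one factor by $X_a'$. The fibers have dimension $d-1$, the base is $\CP^3\times\bbT^{2j-4}$, and $v_3(\nu)=-j$. Since $j\geq3$, we can move one circle into the fiber.

Finally, for $p=d=3$ we multiply (0.2.1) by $X_0$ and move one circle into the fiber. This gives $v_3(N_3)\geq1$, and completes the proof of (4.3.1). \qed

\para{(4.4) The prime 2: the lower bound.} We exhibit a family with $v_2(\nu)=-k-v_2((k+1)!)$. First let $d=2k$. Note that $\CP^2\to pt$, with the trivial line bundle, has $\nu=-p_1[\CP^2]/12=-1/4$.

For even $k$, take $(\CP^2)^{k/2}\times\CP^{k+1}\to\CP^{k+1}$, with $E$ the pullback of $\cO(1)$. Then $\nu=\pm2^{-k}/(k+1)!$.

For odd $k$, take $a=\epsilon=1$ in (4.2.1), with $S=\CP^{k+1}$ and $L_1=\cO(1)$. The direct image is $-t_1e^{t_1}/(e^{t_1}-1)$. After multiplying the fiber by $(\CP^2)^{(k-1)/2}$, we get $\nu=\pm2^{1-k}B_{k+1}/(k+1)!$. This has the required valuation.

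For $d=2k+1$, multiply the family just constructed by $X_0$ and move one circle into the fiber. Together with (4.3.1), this shows that $N_d=2^{e_d}M_d$ with $e_d\geq0$.

\para{(4.5) The prime 2: the upper bound.} Put $z=e^x+e^{-x}-2$. The Taylor series of $\operatorname{arcsinh}(w)/\sqrt{1+w^2}$, taken at $w=\sinh(x/2)$, gives
$$2f(x)=x\coth(x/2)\cdot\frac x{\sinh x},\qquad\frac x{\sinh x}=\sum_{a\geq0}\kappa_az^a,\quad\kappa_a=\frac{(-1)^a\,a!^2}{(2a+1)!}.\leqno(4.5.1)$$
Here $v_2(\kappa_a)=-v_2\binom{2a}a\geq-a$. Therefore
$$2^k\Td(\cT_{\Sigma/B})=\cL\cdot\sum_{t\geq0}2^{-t}Q_t(z_1,\dots,z_k),$$
where $Q_t$ is symmetric and homogeneous of degree $t$, with coefficients in $\bbZ_{(2)}$. So
$$2^k(k+1)!\,\langle P\rangle=\sum_t2^{-t}J_t,\qquad J_t=(k+1)!\,\langle\ch(E)\,\cL\,Q_t\rangle.\leqno(4.5.2)$$

We estimate $J_t$ in two ways. The elementary symmetric functions of the $z_i$ are Chern characters of integral combinations of the exterior powers of $V\otimes\bbC$. So Lemma 4.1.1 gives
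$$v_2(J_t)\geq0.\leqno(4.5.3)$$

For the second estimate, double all the roots. This multiplies the part of degree $n$ by $2^n$, and turns $\ch(E)\cL Q_t$ into
$$2^{k+2t}\,\Bigl(\sum_i e^{2y_i}\Bigr)\cdot\Lambda\cdot Q_t(\sinh^2x_1,\dots,\sinh^2x_k),\qquad\Lambda=\prod x_i\coth x_i.\leqno(4.5.4)$$
The series $(e^{2y}-1)/2y$ is a unit of $\bbZ_{(2)}[[y]]$. It follows that $x\coth x$ and $\sinh^2x$ have $2$-integral coefficients. These two series are even, and $e^{2y}\equiv1$ modulo $2$. So the part of (4.5.4) of degree $n$ is divisible by $2^{k+2t}$, and by $2^{k+2t+1}$ if $n$ is odd. Since $v_2((k+1)!)=k+1-s$, we get, for either parity of $d$,
$$v_2(J_t)\geq2t-s',\qquad s'=s-(-1)^d.\leqno(4.5.5)$$

Averaging (4.5.3) and (4.5.5) gives $v_2(2^{-t}J_t)\geq-s'/2$. By (4.5.2), $e_d\leq s'/2$. As $2^s\leq k+2$, we also have $2^{s'}\leq d+3$. This proves Theorem 0.4.1(1).

\para{(4.6) Proof of Theorem 0.4.1(2).} If $d=2^a+2^b-2$, then $s'\leq1$, so $e_d=0$. If $d=1$, only $t=0$ occurs in (4.5.2), and (4.5.3) suffices.

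Let $d=2^a-1$ with $a\geq2$. Then $s'=2$, and our two estimates give $v_2(J_t)\geq t$ for all $t\neq1$. For $t=1$ we need one more factor of $2$ in (4.5.4). So we must show that the part of $\Lambda\sum\sinh^2x_i$ of degree $n$ is divisible by $2$. By (4.5.1),
$$\sum_ix_i\frac{\partial\Lambda}{\partial x_i}=\Lambda\sum_i\Bigl(1-\frac{2x_i}{\sinh2x_i}\Bigr)\equiv\frac23\,\Lambda\sum_i\sinh^2x_i\pmod4.$$
In degree $n$, the operator on the left is multiplication by $n$, and $4$ divides $n$. \qed

\heading{5. Comparison with the almost complex case.}

\para{(5.1) Proof of Theorem 0.4.1(3).} The test families of \S4 are almost complex. It therefore remains to show that $2^k(k+1)!\,\langle P\rangle\in\bbZ_{(2)}$ for every almost complex family. We now take the $x_i$ to be the Chern roots of the complex summand of $V$.

The map $q$ is oriented in $K$-theory. By the Riemann-Roch theorem of [AH1] and the first part of Lemma 4.1.1,
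$$(k+1)!\,\Bigl\langle\ch(F)\prod_i\frac{x_i}{e^{x_i}-1}\Bigr\rangle\in\bbZ\qquad\text{for all }F\in K(\Sigma).\leqno(5.1.1)$$
We have $\coth(x/2)\,z=2\sinh x$ and $z=2(\sinh x+e^{-x}-1)$. So (4.5.1) can be rewritten as
$$2f(x)=\frac{2x}{e^x-1}+x\Bigl(1+\sum_{a\geq1}2^a\kappa_a\,\sinh x\,\bigl(\sinh x+(e^{-x}-1)\bigr)^{a-1}\Bigr),\leqno(5.1.2)$$
where $2^a\kappa_a\in\bbZ_{(2)}$. Multiply these expressions for $x=x_1,\dots,x_k$, and expand in the quantities $\sinh x_i$ and $e^{-x_i}-1$. Let $R_{j,t}$ be the sum of the terms which contain the first summand of (5.1.2) exactly $j$ times and have total degree $t$ in the $\sinh x_i$. It is symmetric in the $x_i$. We claim that $(k+1)!\,\langle\ch(E)R_{j,t}\rangle\in\bbZ_{(2)}$ for all $j$ and $t$.

Suppose $t\leq j$. Then the $j$ factors $2$ clear the denominators of the $t$ factors $\sinh x_i=(e^{x_i}-e^{-x_i})/2$. So, up to terms of degree greater than $n$,
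$$R_{j,t}=\ch(F)\prod_i\frac{x_i}{e^{x_i}-1}\quad\text{for some }F\in K(\Sigma)\otimes\bbZ_{(2)},$$
and (5.1.1) applies.

Suppose $t>j$. Let $\Gamma$ be the ring of power series whose part of degree $i$ has coefficients in $\frac1{i!}\bbZ_{(2)}$, for every $i$. It contains the exponentials and $\sinh x/x$. By von Staudt's theorem it also contains $2x/(e^x-1)$. So each term of $\ch(E)R_{j,t}$ is an element of $\Gamma$ times a monomial of degree $k-j+t\geq k+1$. As $n\leq2k+2$, its part of degree $n$ has coefficients in $\frac1{(k+1)!}\bbZ_{(2)}$. The sum of these parts is symmetric, so it is a polynomial in the Chern classes with coefficients in the same group. This proves the claim, and the theorem. \qed

\heading{References}

\refitem{AH1} M.~F.~Atiyah, F.~Hirzebruch, {\em Riemann-Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. {\bf 65} (1959), 276--281.

\refitem{AH2} M.~F.~Atiyah, F.~Hirzebruch, {\em Cohomologie-Operationen und charakteristische Klassen}, Math. Z. {\bf 77} (1961), 149--187.

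\refitem{APS} M.~F.~Atiyah, V.~K.~Patodi, I.~M.~Singer, {\em Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. {\bf 79} (1976), 71--99.

\refitem{AS} M.~F.~Atiyah, I.~M.~Singer, {\em The index of elliptic operators. IV}, Ann. of Math. {\bf 93} (1971), 119--138.

\refitem{Bo} R.~Bott, {\em On the characteristic classes of groups of diffeomorphisms}, Enseign. Math. {\bf 23} (1977), 209--220.

\refitem{BKTV} P.~Bressler, M.~Kapranov, B.~Tsygan, E.~Vasserot, {\em Riemann-Roch for real varieties}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math. {\bf 269}, Birkh\"auser, 2009; arXiv:math/0612410.

\refitem{BNT} P.~Bressler, R.~Nest, B.~Tsygan, {\em Riemann-Roch theorems via deformation quantization. I, II}, Adv. Math. {\bf 167} (2002), 1--25, 26--73.

\refitem{Bry} J.-L.~Brylinski, {\em Differentiable cohomology of gauge groups}, arXiv:math/0011069.

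\refitem{Du} J.~L.~Dupont, {\em Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology {\bf 15} (1976), 233--245.

\refitem{Eb} J.~Ebert, {\em Algebraic independence of generalized Morita-Miller-Mumford classes}, arXiv:0910.1030.

\refitem{FT} B.~L.~Feigin, B.~L.~Tsygan, {\em Riemann-Roch theorem and Lie algebra cohomology. I}, Rend. Circ. Mat. Palermo (2) Suppl. {\bf 21} (1989), 15--52.

\refitem{FZ} E.~Frenkel, X.~Zhu, {\em Gerbal representations of double loop groups}, arXiv:0810.1487.

\refitem{F} D.~B.~Fuks, {\em Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, New York, 1986.

\refitem{GMT} S.~Galatius, I.~Madsen, U.~Tillmann, {\em Divisibility of the stable Miller-Morita-Mumford classes}, arXiv:math/0701247.

\refitem{GW} Z.~Gui, B.~R.~Williams, {\em Higher-dimensional Virasoro algebras}, arXiv:2608.04965.

\refitem{KNW} J.~Kaad, R.~Nest, J.~Wolfson, {\em A higher Kac-Moody extension for two-dimensional gauge groups}, arXiv:2110.01649.

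\refitem{Kh} A.~Khoroshkin, {\em Lie algebra of formal vector fields extended by formal $\Gg$-valued functions}, Zap. Nauchn. Sem. POMI {\bf 335} (2006); see also arXiv:1303.1889, \S2.1.

\refitem{MW} C.~M\"uller, C.~Wockel, {\em Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group}, Adv. Geom. {\bf 9} (2009), 605--626.

\refitem{O} D.~V.~Osipov, {\em Analytic diffeomorphisms of the circle and topological Riemann-Roch theorem for circle fibrations}, arXiv:2503.10517.

\refitem{Wi} T.~Willwacher, {\em Cyclic cohomology of the Weyl algebra}, arXiv:0804.2812.

\end{document}
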